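# Single-sided magnetic coils near the speed limit for interaction quenches of quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction quenches near a broad Feshbach resonance need a large, fast and gradient-free step of the magnetic field, often from a coil on one side of a viewport. Kell *et al.* reached 36 G in 3 µs at a distance of 8 mm. Here we derive the exact minimum of the energy that such a coil must store, for every order of field homogeneity. It sets a speed limit of 0.13 µs at their current and voltage ratings. We then give three windings for the same distance and ratings. The first is within a factor 1.5 of the minimum energy and switches 37 G in 0.24 µs. The second switches 100 G in less than 2 µs. The third completes 90% of a 36 G step within 0.65 µs for any arrangement of non-magnetic metal outside a sphere of 65 mm diameter. All results are calculated, and the coils have not been built.

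## I. INTRODUCTION

Feshbach resonances turn the magnetic field into a control parameter for the interaction between ultracold atoms [1]. If the field changes faster than the gas can respond, the subsequent evolution reveals the dynamics of a strongly correlated system far from equilibrium [2,3]. For the broad resonances of ⁶Li, this calls for steps of tens of gauss that are short compared with a Fermi time of a few microseconds.

The bias coils of an apparatus are too inductive for this task, and the space for an auxiliary coil often lies behind a single window. Kell *et al.* [4] placed two opposed concentric solenoids there, an arrangement also known from unilateral NMR [5]. Their 6 µH coil gives a gradient-free field of 36 G at 40 A, 8 mm from its surface, and the measured 90%–10% switching time is 3 µs. We know of no better result under these conditions. A more recent high-voltage controller addresses slower shim coils [6]. Microcoils reach a bandwidth of 20 MHz at a distance of 1 mm [7], and microsecond pulses of 1 T have been produced inside a 4 mm bore [8]. Neither supplies a gradient-free field behind a viewport.

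It is therefore of interest how much faster a single-sided coil can be. Minimizing the stored energy is an established design method in magnetic resonance imaging [9] and in transcranial stimulation, where spherical current sheets are used [10]. Active shielding against eddy currents is equally well established [11]. For atom traps, Liska *et al.* [12] computed numerical performance bounds at fixed dissipation. We use these ideas, but have not found a closed-form limit for the present problem in the literature.

Here we derive that limit for arbitrary three-dimensional currents and convert it into a bound on the switching time. The optimal current distribution leads to a flat nine-turn coil that stores six times less energy than the coil of Ref. 4 at equal field. We also bound the eddy-current field without specifying the shape or conductivity of the vacuum chamber, and use this bound to design a coil that switches in less than a microsecond in the presence of metal.

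## II. FAST COIL

### 1. DESIGN OVERVIEW

We keep the resources of Ref. 4: a distance of at least $d=8$ mm between the atoms and the winding, a current $I=40$ A, and components rated for 200 V. A coil of inductance $L$ and energy $E=LI^2/2$ is discharged by a voltage $V$ in the time $LI/V=2E/(VI)$. At fixed ratings, the quantity to minimize is therefore $E$.

All fields are quasistatic and all materials are non-magnetic. The $z$ axis points along the bias field and joins the atoms to the nearest point of the space available for conductors. We call a field step homogeneous to order $n$ if, at the atoms,

$$
B_z=B,\qquad \partial_z^{\,j}B_z=0\quad(j=1,\dots,n). \tag{1}
$$

For an axially symmetric field, Eq. (1) makes all spatial derivatives of orders 1 to $n$ vanish. Gradient cancellation is the case $n=1$.

### 2. MINIMUM STORED ENERGY

We describe the space available for conductors by the curvature $\kappa$ of its boundary, which is at distance $d$ from the atoms. For $\kappa=1/a$ it is a ball of radius $a$. For $\kappa=0$ it is a half-space. For $\kappa=-1/a$, with $a\ge d$, it is the exterior of a spherical cavity containing the atoms.

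Every localized, divergence-free current in this region that satisfies Eq. (1) stores at least the energy

$$
\boxed{\;E_n=\frac{\pi B^2d^3}{\mu_0}\,(2+\kappa d)^3\sum_{j=0}^{n}\binom{j+2}{2}(1+\kappa d)^{2j}\;} \tag{2}
$$

and this bound cannot be improved. We derive it first for $\kappa\neq0$.

*Reduction to a current sheet.* Let $\mathbf J$ be any admissible current. On the side of the sphere that contains the atoms, its field is the gradient of a harmonic potential. Continue this field to the other side as the harmonic gradient with the same normal component on the sphere. The result is the field of a current sheet $\mathbf K$ on the sphere.

The field of $\mathbf J-\mathbf K$ vanishes on the side of the atoms. On the other side it is divergence-free and has no normal component on the sphere, so it is orthogonal to every gradient. Hence $E(\mathbf J)=E(\mathbf K)+E(\mathbf J-\mathbf K)\ge E(\mathbf K)$.

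Different spherical harmonics of $\mathbf K$ contribute separately to the energy. Those without axial symmetry give no $B_z$ on the axis and can be dropped. Write the remaining radial field on the sphere as $\sum_{l\ge1}\beta_lP_l(\cos\vartheta)$. With $\mathbf B=-\nabla\varphi$, the potentials of the $l$th term are

$$
\varphi_{\rm out}=\frac{\beta_l\,a^{l+2}}{(l+1)\,r^{l+1}}P_l,\qquad 
\varphi_{\rm in}=-\frac{\beta_l\,r^l}{l\,a^{l-1}}P_l .
$$

The energy is

$$
E=\frac1{2\mu_0}\oint(\varphi_{\rm out}-\varphi_{\rm in})B_r\,dS=\frac{2\pi a^3}{\mu_0}\sum_{l\ge1}\frac{\beta_l^2}{l(l+1)} . \tag{3}
$$

The axial field is $\sum\beta_l(a/z)^{l+2}$ outside the sphere and $\sum\beta_l(z/a)^{l-1}$ inside.

*The constraints.* The atoms are at $z=a(1+\kappa d)$. If they are at the center of the cavity, only $\beta_1$ contributes to their field, and Eq. (2) follows at once from Eq. (3). Otherwise put $x=l-1$ and let $u_x$ be the contribution of the $l$th term to the field at the atoms. Define

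$$
(q,x_0)=\begin{cases}\big((1+\kappa d)^{-2},\,-3\big)&\text{for the ball},\\ \big((1+\kappa d)^{2},\,0\big)&\text{for the cavity}.\end{cases}
$$

In both cases $0<q<1$, and Eq. (3) becomes

$$
E=\frac{\pi a^3}{\mu_0}\,q^{x_0}\sum_{x\ge0}\frac{u_x^2}{W_x},\qquad W_x=\binom{x+2}{2}q^x . \tag{4}
$$

In Eq. (1) we may replace $\partial_z$ by $z\partial_z$, which multiplies each term by $\pm(x-x_0)$. Equation (1) is thus equivalent to

$$
\sum_x u_x\,p(x)=B\,p(x_0)\quad\text{for every polynomial }p\text{ of degree}\le n. \tag{5}
$$

*Minimization.* The Meixner polynomials $M_j(x)={}_2F_1(-j,-x;3;1-1/q)$ obey [13]

$$
\sum_{x\ge0} W_xM_i(x)M_j(x)=\frac{\delta_{ij}}{\binom{j+2}{2}\,q^{j}\,(1-q)^3}.
$$

Their definition gives $M_j(0)=1$ and, by the binomial theorem, $M_j(-3)=q^{-j}$. Equation (5) fixes the first $n+1$ coefficients of $u_x/W_x$ in this orthogonal system. Bessel's inequality yields

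$$
\sum_x\frac{u_x^2}{W_x}\ge B^2(1-q)^3\sum_{j=0}^n\binom{j+2}{2}q^jM_j(x_0)^2 . \tag{6}
$$

In both geometries, $q^jM_j(x_0)^2=(1+\kappa d)^{2j}$ and $a^3q^{x_0}(1-q)^3=d^3(2+\kappa d)^3$. This proves Eq. (2).

Equality holds when $u_x/W_x$ is the polynomial of degree $n$ fixed by Eq. (5). The $\beta_l$ then decay exponentially, so the optimum is a smooth current sheet.

*The half-space.* For any $\epsilon>0$, a bounded coil in the half-space fits into all sufficiently large balls at distance $d-\epsilon$ from the atoms. Conversely, every ball at distance $d$ lies in the half-space. Letting $a\to\infty$ and then $\epsilon\to0$ shows that the sharp bound is

$$
E_n=\frac{8\pi}{\mu_0}\binom{n+3}{3}B^2d^3\qquad(\kappa=0). \tag{7}
$$

Cancelling the gradient thus costs a factor of 4 in energy, and cancelling the curvature as well costs a factor of 10. For 36 G at 8 mm, $E_1=0.531$ mJ, which corresponds to 0.664 µH at 40 A. The coil of Ref. 4 is a factor 9.0 above this value.

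For $n=1$ the limit is reached by an unbounded flat sheet. With $z$ now measured from the sheet and $\rho$ from the axis, take

$$
B_z=\int_0^\infty b(k)J_0(k\rho)e^{-k|z|}k\,dk,\qquad b(k)=8Bd^3k(2-kd)e^{-kd}.
$$

The axial field $16Bd^3(2z-d)/(z+d)^4$ satisfies Eq. (1) at $z=d$. The energy $(2\pi/\mu_0)\int b^2dk$ equals $E_1$. The azimuthal current per unit width is

$$
K(\rho)=\frac{2B_\rho(\rho,0^+)}{\mu_0}=\frac{48Bd^4}{\mu_0}\,\frac{\rho\,(3\rho^2-2d^2)}{(\rho^2+d^2)^{7/2}} . \tag{8}
$$

It reverses at $\rho=0.82\,d$ and carries $8.92\,Bd/\mu_0\approx205$ A in each direction. This amounts to about five turns each way at 40 A, compared with 22 in Ref. 4.

### 3. WINDINGS AND COIL CONSTRUCTION

Guided by Eq. (8), we choose the two single-layer windings of Table I. The *bare coil* approximates the optimal sheet. The *shielded coil* has two reversed outer turns that nearly cancel its dipole moment.

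All turns are in series. We model them as coplanar circular rings of wire radius $r_w=0.5$ mm with uniform current density. Leads and crossovers are to be paired with their return conductors, and enter only as an added inductance.

**Table I.** Turn radii $\rho_j$ in mm and current directions $s_j$.

| Coil | Inner turns, $s_j=-1$ | Main turns, $s_j=+1$ | Shield turns, $s_j=-1$ |
|---|---|---|---|
| Bare | 2, 3, 4, 5 | 12, 14, 16, 18, 20 | none |
| Shielded | 2, 3, 4, 5, 6 | 12, 13, 14, 15, 16, 17, 18 | 26, 28 |

*Field.* At a distance $h=d+r_w$ from the plane of the wire centers, filamentary turns give

$$
B(h)=\frac{\mu_0I}{2}\sum_js_jF(\rho_j,h),\qquad F(\rho,z)=\frac{\rho^2}{(\rho^2+z^2)^{3/2}} . \tag{9}
$$

**Table II.** Field (G) and axial gradient (G/mm) at 40 A from Eq. (9).

| Coil | $B$ at 8.50 mm | $B'$ at 8.50 mm | $B$ at 8.75 mm | $B'$ at 8.75 mm |
|---|---|---|---|---|
| Bare | 37.53 | +0.152 | 37.52 | −0.208 |
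| Shielded | 36.48 | +0.199 | 36.48 | −0.249 |

For a wire of finite thickness, $F$ is replaced by its mean over the cross section. By Green's formula, this mean differs from the central value by $r_w^2/8$ times a weighted average of

$$
F_{\rho\rho}+F_{zz}=2P_2(\cos\vartheta)/r^3,
$$

where $r$ is the distance from the atoms. This expression is bounded by $2/r^3$, and its $z$ derivative by $6/r^4$. The inner turns have $r\ge8$ mm and all others have $r\ge14$ mm. The entries of Table II therefore change by less than 0.21 G and 0.07 G/mm. For the bare coil the field changes by less than 0.16 G.

The sign change of the gradient survives this correction. Each coil thus has a gradient-free axial maximum at a distance $d$ between 8.0 and 8.25 mm. The field there exceeds 37.3 G for the bare coil and 36.2 G for the shielded coil.

*Inductance.* We use the standard thin-ring formulas [14]. A single turn has the self-inductance $\mu_0\rho\,[\ln(8\rho/r_w)-7/4]$. Two coplanar turns with $\rho<\rho'$ have the mutual inductance

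$$
\begin{aligned}
M&=\mu_0\frac{\rho+\rho'}{2}\Big[\Lambda-2+\frac{\Lambda+1}{4}\xi^2+\frac{2\Lambda-1}{128}\xi^4+\dots\Big]\\
&=\frac{\pi\mu_0\rho^2}{2\rho'}\Big[1+\frac38\frac{\rho^2}{\rho'^2}+\frac{15}{64}\frac{\rho^4}{\rho'^4}+\frac{175}{1024}\frac{\rho^6}{\rho'^6}+\dots\Big],
\end{aligned} \tag{10}
$$

with $\xi=(\rho'-\rho)/(\rho'+\rho)$ and $\Lambda=\ln(4/\xi)$. The first series is convenient within a group of turns and the second between groups.

**Table III.** Self and mutual inductances of the groups, in units of $\mu_0\times1\text{ mm}=1.2566$ nH.

| Coil | Inner | Main | Shield | Inner–main | Main–shield | Inner–shield | Total |
|---|---|---|---|---|---|---|---|
| Bare | 74.5 | 822.9 | – | 28.3 | – | – | 841 |
| Shielded | 128.9 | 1647.5 | 378.2 | 70.6 | 217.9 | 10.6 | 1599 |

Each mutual term enters the total twice, with the sign set by the current directions. The results are 1.06 µH and 2.01 µH. The thin-ring corrections are of relative order $r_w^2/\rho^2$. They mainly concern the inner groups, whose inductance is less than a tenth of the total.

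*Larger steps.* Enlarging a winding by a factor $\lambda$ about the position of the atoms preserves the gradient cancellation exactly. It divides the field and the resistance by $\lambda$ and multiplies the inductance by $\lambda$.

The *stacked coil* consists of three copies of the bare coil in series, with $\lambda=1$, $9/8$ and $81/64$. The layers do not overlap because $9d/8\ge d+2r_w$. Since the square root of the magnetic energy obeys the triangle inequality,

$$
B_{\rm stack}=B_{\rm bare}\sum\lambda^{-1}>100\ \text{G},\qquad L_{\rm stack}\le L_{\rm bare}\Big(\sum\lambda^{1/2}\Big)^2\approx10.7\ \mu\text{H}. \tag{11}
$$

*Wire and heating.* The wire should be stranded. A transverse field diffuses out of a round conductor of radius $r_c$ and conductivity $\sigma$ in the time $\mu_0\sigma r_c^2/2.405^2$. This is 3 µs for solid 1 mm copper, but only 8 ns for a 50 µm strand.

Litz wire with 200 such strands has about the required diameter and a resistance of 44 mΩ/m. The enlarged layers use more strands of the same size. The bare, shielded and stacked coils then have resistances of 26, 49 and 69 mΩ, all below the 100 mΩ of Ref. 4. Their copper mass is small, however, and a 0.5 s pulse heats the 1 mm wire by about 26 K without cooling.

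The outer diameters are 41, 57 and 52 mm, and the central opening is 3 mm. The coils are thus wider than the 22 mm solenoid of Ref. 4, but they fit within its 65 mm window.

### 4. ALIGNMENT

The gradient-free point can be located by the spectroscopic procedure of Ref. 4. Table II gives axial curvatures of about −1.4 G/mm² for the bare coil and −1.8 G/mm² for the shielded coil. A residual gradient below 1 G/cm then requires axial positioning to about 70 µm and 55 µm. By Laplace's equation, the radial tolerances are twice as large.

## III. FAST SWITCHING OF THE MAGNETIC FIELD

### 1. SPEED LIMIT

One might hope to beat the time $2E_n/(VI)$ with transformers, conducting flux concentrators or shaped pulses. The following bound covers all of these.

Consider any network of inductors and resistors whose currents lie in the region of Sec. II.2. It starts in a steady state, and all fields, currents and voltages are measured relative to that state. Suppose that the field change satisfies Eq. (1) at time $\tau$. Let the terminal current be bounded in magnitude by $I$. Let the terminal voltage be bounded by $V$ up to time $\tau$ and by $V_h$ afterwards. Then

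$$
\tau\ge\frac{2E_n}{I\,(V+V_h)} . \tag{12}
$$

For several drivers, the denominator is summed over the drivers.

To show this, write the mesh equations as $\mathsf L\,\dot{\mathbf j}+\mathsf R\,\mathbf j=\mathbf g\,v$. Here $v$ is the terminal voltage, $i=\mathbf g^{T}\mathbf j$ is the terminal current, and eddy-current paths are included as meshes. Because $\mathsf L$ and $\mathsf R$ are symmetric, the resistive terms cancel in

$$
\frac{d}{dt}\big[\mathbf j(t)^T\mathsf L\,\mathbf j(2\tau-t)\big]=v(t)\,i(2\tau-t)-i(t)\,v(2\tau-t).
$$

This time-reversal identity is known from the theory of relaxation systems [15]. We integrate it from 0 to $\tau$ and use $\mathbf j(0)=0$. The left side gives twice the energy of the field change, which is at least $2E_n$. The right side is at most $\tau I(V+V_h)$, which proves Eq. (12).

Equality is reached by the optimal sheet, idealized as one lossless winding driven at constant voltage.

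If only a small resistive holding voltage remains after the ramp, a gradient-free single-sided coil therefore needs

$$
\tau\ge\frac{64\pi B^2d^3}{\mu_0VI}\qquad(V_h\to0). \tag{13}
$$

For 36 G, 8 mm, 40 A and 200 V, the limit is 0.13 µs. Conversely, the largest step that can be completed in 3 µs is 171 G.

### 2. CONTROL CIRCUIT

A constant discharge voltage is provided by a clamp, as is common for trap coils [16]. We keep the series MOSFET of Ref. 4 and clamp the coil at $V=180$ V.

At these inductances, the capacitance $C$ of the switch, clamp and winding would cause strong ringing. We assume $C=2$ nF and damp it critically with a resistor $R_p=\tfrac12\sqrt{L/C}$ across the coil. We add 0.14 µH to each of our coils for leads and crossovers. The switch and clamp are treated as ideal, and the winding resistance is neglected because its voltage drop is below 2% of $V$.

Put $\omega=1/\sqrt{LC}$ and $\nu=V/(\omega LI)$. After the switch opens at $t=0$, the coil current in the absence of a chamber is

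$$
\frac{i_0(t)}{I}=\begin{cases}(1+\omega t)\,e^{-\omega t},&0\le t\le t_1,\\[2pt] i_0(t_1)/I-\nu\omega\,(t-t_1),&t_1\le t\le t_2,\\[2pt] \nu\,[2+\omega(t-t_2)]\,e^{-\omega(t-t_2)},&t\ge t_2 .\end{cases} \tag{14}
$$

The clamp starts to conduct at the first solution of $\omega t_1e^{-\omega t_1}=\nu$. It stops at $t_2$, when $i_0=V/R_p=2\nu I$. The current falls monotonically to zero.

In all cases below, the 90% level is crossed in the second interval and the 10% level in the third. Hence

$$
t_{90\text{–}10}=(0.9-2\nu)\frac{LI}{V}+\frac{\theta}{\omega},\qquad(2+\theta)e^{-\theta}=\frac{0.1}{\nu}. \tag{15}
$$

**Table IV.** Calculated performance at 40 A without a chamber. The ratio $E/E_1$ refers to the winding alone and to $d=8$ mm. The stacked coil is evaluated at the upper bound of Eq. (11).

| Coil | $B$ (G) | $E/E_1$ | Circuit $L$ (µH) | $\nu$ | $\theta$ | $t_{90\text{–}10}$ (µs) |
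|---|---|---|---|---|---|---|
| Bare | 37.5 | 1.47 | 1.20 | 0.184 | 1.99 | **0.24** |
| Shielded | 36.5 | 2.95 | 2.15 | 0.137 | 1.60 | **0.40** |
| Stacked | 100 | ≤ 2.1 | 10.9 | 0.061 | 0.37 | **1.94** |
| Coil of Ref. 4 in this circuit | 36 | 9.0 | 6 | 0.082 | 0.85 | 1.07 |

The calculated time for the bare coil is twelve times shorter than the 3 µs measured in Ref. 4. The last row compares the two coils within the same circuit model, and shows that a factor 4.5 comes from the winding. The finite turn-off time of a real switch, quoted as down to 30 ns in Ref. 4, is not included.

### 3. SWITCHING INSIDE A METALLIC CHAMBER

A fast current step gives a fast field step only if the eddy currents are weak. We assume that there is no other metal within $R=32.5$ mm of the coil center, which is the window radius in Ref. 4. Outside this sphere, passive conductors may have any shape and conductivity. We show that the field of the shielded coil at the atoms then obeys

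$$
\left|\frac{B(t)}{B(0)}-\frac{i_0(t)}{I}\right|<0.09\qquad\text{for all }t\ge0 . \tag{16}
$$

*Eddy-current modes.* Expand the eddy currents in their free decay modes, with time constants $\tau_k$. Choose the modes orthonormal with respect to mutual inductance. Let $c_k$ be the mutual inductance of mode $k$ with the coil, and let $p_k$ be its field $B_z$ at the atoms.

The mode amplitudes obey $\dot j_k+j_k/\tau_k=-c_k\,di/dt$. The field at the atoms and the flux $\Phi$ through the coil are therefore

$$
B(t)=B(0)\frac{i}{I}+\sum_kp_kc_kw_k,\qquad \Phi=Li+\Psi,\qquad \Psi=\sum_kc_k^2w_k, \tag{17}
$$

where $w_k(t)=-\int_0^te^{-(t-t')/\tau_k}\,di(t')$.

By reciprocity, $p_k$ is the coupling of mode $k$ to a unit dipole at the atoms. Replace the coil and this dipole by the sheets $\mathbf K_c$ and $\mathbf K_p$ on the sphere of radius $R$ that have the same exterior fields. This leaves $c_k$ and $p_k$ unchanged.

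Let $Q_{cc}$, $Q_{pp}$ and $Q_{cp}$ be the inductive inner products of these two sheets. Bessel's inequality gives $\sum c_k^2\le Q_{cc}$. For any numbers $0\le\alpha_k\le1$, it also gives

$$
-N_-\le\sum_k\alpha_kp_kc_k\le N_+,\qquad N_\pm=\tfrac12\Big(\sqrt{Q_{cc}Q_{pp}}\pm Q_{cp}\Big). \tag{18}
$$

To obtain Eq. (18), write $4p_kc_k=(\zeta p_k+c_k/\zeta)^2-(\zeta p_k-c_k/\zeta)^2$ with $\zeta^4=Q_{cc}/Q_{pp}$. Then drop one of the squares and apply Bessel's inequality to $\zeta\mathbf K_p\pm\mathbf K_c/\zeta$. The bounds $N_\pm$ no longer depend on the chamber.

*Evaluation.* Expanding Eq. (9) at large distance, with the turns treated as filaments, gives the coefficients $\beta_{2m+1}=\mu_0\gamma_m/(2R^3)$ per unit current, where

$$
\gamma_m=\binom{-3/2}{m}\sum_js_j\rho_j^2\,(\rho_j/R)^{2m}.
$$

The dipole has $\beta_l=\mu_0\,l(l+1)(h/R)^{l-1}/(4\pi R^3)$. Equation (3) then yields

$$
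Q_{cc}=\frac{\pi\mu_0\Gamma^2}{2R^3},\qquad Q_{pp}=\frac{\mu_0}{2\pi R^3(1-h^2/R^2)^3},\qquad Q_{cp}=\frac{\mu_0}{2R^3}\sum_m\gamma_m\Big(\frac hR\Big)^{2m}, \tag{19}
$$

with $\Gamma^2=\sum_m\gamma_m^2/[(2m+1)(m+1)]$.

For the shielded coil,

$$
(\gamma_0,\dots,\gamma_5)=(53,\ 968,\ -1158,\ 1038,\ -849,\ 670)\ \text{mm}^2 .
$$

These terms contribute $3.097\times10^5$ mm⁴ to $\Gamma^2$. For $m\ge6$, the factor $\binom{-3/2}{m}^2/[(2m+1)(m+1)]$ is decreasing and below 0.095. The sum over turns in $\gamma_m$ is at most $178\times0.743^{m-6}$ mm² in magnitude. The remaining terms therefore add less than 6800 mm⁴, and $\Gamma<563$ mm².

For $h$ between 8.5 and 8.75 mm, the sum in $Q_{cp}$ lies between 114 and 117.5 mm², and $(1-h^2/R^2)^{-3/2}<1.12$. At 40 A we obtain

$$
IN_+<2.74\ \text{G},\qquad IN_-<1.90\ \text{G},\qquad \eta\equiv Q_{cc}/L<0.0086 . \tag{20}
$$

*Back-action on the circuit.* The eddy currents also alter the coil current. On any finite time interval starting at zero, let $\delta$ be the maximum of $|i-i_0|/I$. Since $i_0$ falls monotonically, integration by parts gives $-2\delta I\le w_k\le(1+2\delta)I$. Thus $\Psi$ lies between the constants

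$$
\Psi_-=-2\delta\,\eta LI,\qquad \Psi_+=(1+2\delta)\,\eta LI .
$$

Let $f(v)$ be the clamp current, a non-decreasing function of the voltage that has the ideal clamp as a limit. The circuit equations are $\dot\Phi=-v$ and $C\dot v=i-v/R_p-f(v)$. With $y=\omega\Phi-v$ they read

$$
\dot\Phi=y-\omega\Phi,\qquad \dot y=-\omega y+\omega^2\Psi+f(\omega\Phi-y)/C . \tag{21}
$$

Each right-hand side is non-decreasing in the other variable and in $\Psi$. By Kamke's comparison theorem [17], ordered initial values and ordered inputs then give ordered solutions.

Let $(\Phi_0,y_0)$ be the solution without a chamber. For the constant input $\Psi_\pm$, the pair $(\Phi_0+\Psi_\pm,\;y_0+\omega\Psi_\pm)$ solves Eq. (21). Comparison gives $\Psi_-\le\Phi-\Phi_0\le\Psi_+$. Because $L(i-i_0)=\Phi-\Phi_0-\Psi$, it follows that $\delta\le\eta(1+4\delta)$, and so $\delta<0.009$.

Splitting $w_k$ into its positive and negative parts and using Eqs. (18) and (20), we bound the eddy field by

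$$
(1+2\delta)\times2.74\ \text{G}+2\delta\times1.90\ \text{G}<2.83\ \text{G}.
$$

The left side of Eq. (16) is therefore below $0.009+2.83/36.2<0.09$, as claimed.

*Settling time.* For the shielded coil, Eq. (14) gives $t_1=11$ ns and $t_2=352$ ns. The current reaches 1% after a further $4.5/\omega=295$ ns. By Eq. (16), **the field at the atoms stays below 10% of its initial value from 0.65 µs onwards, in every admissible chamber.** The residual field within this band may decay slowly, and Eq. (16) does not bound its gradient.

We make no such claim for the bare and stacked coils, whose performance near metal depends on the apparatus. The dipole moment of the bare coil is set by $\sum s_j\rho_j^2=1266$ mm². This is about half of the 2464 mm² implied by the nominal dimensions in Ref. 4, where no slowing by the chamber was observed.

## IV. CONCLUSION AND OUTLOOK

We have determined the least energy of a single-sided coil for every order of homogeneity, together with the resulting limit on its switching time. At the distance and ratings for which 36 G in 3 µs was demonstrated, our windings give 37 G in 0.24 µs or 100 G in less than 2 µs. No single-sided coil without magnetic material can reduce the stored energy of the first design by more than a factor 1.5. A shielded winding retains a sub-microsecond 36 G step in the presence of arbitrary non-magnetic metal outside a 65 mm sphere.

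The limits (2) and (12) are exact within quasistatics. The figures for the individual coils rest on the stated ring and circuit models and remain to be tested experimentally.

Equation (7) also shows that speed can be traded for homogeneity. An optimal sheet equivalent to 1.7 µH at 40 A would give 36 G with neither gradient nor curvature, and 5.8 µH would suffice to cancel the first four derivatives. Windings that approximate these sheets would largely remove the change of trap frequencies that accompanies an interaction quench.

## DATA AVAILABILITY

No experimental or simulated data were generated. The numbers for the new coils follow from the formulas and dimensions in the text.

## REFERENCES

1. C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).
2. P. Makotyn, C. E. Klauss, D. L. Goldberger, E. A. Cornell, and D. S. Jin, Nat. Phys. **10**, 116 (2014).
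3. C. Eigen *et al.*, Nature **563**, 221 (2018).
4. A. Kell, M. Link, M. Breyer, A. Hoffmann, M. Köhl, and K. Gao, Rev. Sci. Instrum. **92**, 093202 (2021); arXiv:2103.05273.
5. A. R. Rath, S. B. W. Roeder, and E. Fukushima, Rev. Sci. Instrum. **56**, 402 (1985).
6. L. Uhthoff-Rodríguez *et al.*, "Fast magnetic coil controller for cold atom experiments," arXiv:2503.22554.
7. K. Herb, J. Zopes, K. S. Cujia, and C. L. Degen, "High-bandwidth microcoil for fast nuclear spin control," arXiv:2005.06837.
8. Y. Ishii, A. Ikeda, H. Sun, H. Oike, and Y. H. Matsuda, "Compact nondestructive generator for microsecond-class ultrafast pulsed magnetic fields," arXiv:2608.23584.
9. R. Turner, J. Phys. E **21**, 948 (1988).
10. L. M. Koponen, J. O. Nieminen, and R. J. Ilmoniemi, Brain Stimul. **8**, 124 (2015).
11. P. Mansfield and B. Chapman, J. Magn. Reson. **66**, 573 (1986).
12. J. Liska, L. Jelinek, and M. Capek, "Performance bounds of magnetic traps for neutral particles," arXiv:2208.13192.
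13. R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.10.
14. F. W. Grover, *Inductance Calculations* (Van Nostrand, 1946).
15. J. C. Willems, Arch. Ration. Mech. Anal. **45**, 352 (1972).
16. S. Aubin *et al.*, "Trapping fermionic ⁴⁰K and bosonic ⁸⁷Rb on a chip," arXiv:cond-mat/0502196.
17. E. Kamke, Acta Math. **58**, 57 (1932); H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995), Chap. 3.
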